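\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,mathrsfs,enumitem}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}

\newcommand{\kk}{\Bbbk}
\newcommand{\OO}{\mathcal O}
\newcommand{\PP}{\mathbb P}
\newcommand{\BB}{\mathbf B}
\newcommand{\CC}{\mathbf C}
\newcommand{\DD}{\mathbf D}
\newcommand{\EE}{\mathbf E}
\newcommand{\MM}{\mathbf M}
\newcommand{\Db}{\DD^b}
\newcommand{\Dperf}{\DD^{\mathrm{perf}}}
\newcommand{\Dfg}{\DD_{\mathrm{fg}}}
\newcommand{\sE}{\mathscr E}
\newcommand{\sF}{\mathscr F}
\newcommand{\sG}{\mathscr G}
\newcommand{\sH}{\mathscr H}
\newcommand{\sL}{\mathscr L}
\newcommand{\sM}{\mathscr M}
\newcommand{\sP}{\mathscr P}
\newcommand{\bH}{\mathsf H}
\newcommand{\bK}{\mathsf K}
\newcommand{\bL}{\mathsf L}
\newcommand{\bS}{\mathsf S}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Hom}{\mathsf{Hom}}
\DeclareMathOperator{\RHom}{\mathsf{RHom}}
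\DeclareMathOperator{\End}{\mathsf{End}}
\DeclareMathOperator{\Ext}{\mathsf{Ext}}
\DeclareMathOperator{\thick}{\mathsf{thick}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Qcoh}{Qcoh}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{setup}[theorem]{Setup}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Absorption of cone singularities without localization]{Categorical absorption of cone singularities without localization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kalck and Pavic showed that an anticanonical cone singularity of a projective variety is absorbed by the derived category of a finite dimensional algebra, provided that a geometric exceptional sequence lifts from the exceptional divisor to the blow-up. We give a short proof of this theorem, of its dg version, and of the description of the algebra as a square-zero extension. The proof rests on one triangle, obtained by lifting a mutation from the exceptional divisor. It uses neither spherical twists nor Verdier localizations.

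We also show that the square-zero extension splits for the projective cone over every strong Fano variety.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A full exceptional sequence, such as Beilinson's on projective space, breaks the derived category of a smooth projective variety into copies of the derived category of the base field. For a singular projective variety $X$, one allows finite dimensional algebras in place of the field. A \emph{Kawamata type semiorthogonal decomposition} \cite{KPS} is a decomposition of $\Db(X)$ into admissible subcategories, one of which consists of perfect complexes, while the others are bounded derived categories of finite dimensional algebras. The latter absorb the singularities of $X$, in the terminology of Kuznetsov \& Shinder \cite{KS}.

Such decompositions were found for surfaces with cyclic quotient singularities by Karmazyn, Kuznetsov \& Shinder \cite{KKS}, and for certain nodal threefolds and $\PP(1,1,1,3)$ by Kawamata \cite{Ka1,Ka2}. Recently, Kalck \& Pavic \cite{KP} constructed them for a class of cone singularities in every dimension.

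Their proof, the only one we know of, starts from Efimov's theorem that $\Db(X)$ is a Verdier quotient of the derived category of the blow-up \cite{Ef}, \cite[Corollary 5.6]{KS}. It develops a theory of adherence to compositions of spherical twists, in order to place the kernel inside the derived category of an auxiliary algebra. It then matches the kernel with a set of simple modules and computes the quotient by a second localization theorem.

In this paper we prove the same result without these steps. We lift one mutation triangle from the exceptional divisor and push it down to $X$. The theorem follows from this triangle by an argument on cohomological degrees.

\subsection{Main results}
We work over an algebraically closed field $\kk$ of characteristic $0$. Let $(\sE_1,\dots,\sE_m)$ be an exceptional sequence on a smooth projective variety, and let $\bS$ be the Serre functor of the category it generates. Extend the sequence to all integer indices by $\sE_{i+m}=\bS^{-1}\sE_i[k-1]$. It is \emph{geometric of type $(m,k)$} if $\Hom(\sE_i,\sE_j[l])=0$ whenever $i<j$ and $l\neq0$, cf.\ \cite{BS}. The following terminology is that of \cite{KP}.

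\begin{definition}\label{D:strong}
A smooth Fano variety $Z$ of dimension $d-1\geq1$ is \emph{strong} if
\begin{enumerate}
\item\label{D:strong1} $\omega_Z^{-1}$ is very ample and embeds $Z$ as a projectively normal variety, and
\item $\OO_Z^\perp\subset\Db(Z)$ is generated by a geometric exceptional sequence of type $(m,d-1)$.
\end{enumerate}
A point of a variety is an \emph{$\mathrm{ACS}$-singularity} if its completed local ring is isomorphic to that of the vertex of the anticanonical cone over a strong Fano variety.
\end{definition}

The first theorem is \cite[Theorem 1.3]{KP}.

\begin{theorem}[Proposition \ref{P:cone}]\label{T:cone}
For the anticanonical projective cone $X$ over a strong Fano variety, there are a finite dimensional algebra $A$ and an admissible semiorthogonal decomposition
\[
\Db(X)=\langle\Db(A),\OO_X,\OO_X(1)\rangle .
\]
\end{theorem}

For other varieties with the same singularity, one asks that the exceptional sequence lifts to the blow-up.

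\begin{assumption}\label{A:lift}
Let $\pi\colon Y\to X$ be the blow-up of the singular point, with exceptional divisor $\iota\colon D\hookrightarrow Y$. There is a geometric exceptional sequence $(\sE_1,\dots,\sE_m)$ of type $(m,d-1)$ in $\Db(Y)$ for which $\iota^!$ induces an equivalence $\langle\sE_1,\dots,\sE_m\rangle\to\OO_D^\perp$.
\end{assumption}

The main theorem is \cite[Theorem 1.8]{KP}.

\begin{theorem}[special case of Corollary \ref{C:main}]\label{T:main}
Let $X$ be a $d$-dimensional projective variety whose only singular point is an $\mathrm{ACS}$-singularity. Under Assumption \ref{A:lift}, there is an admissible semiorthogonal decomposition
\[
\Db(X)=\langle\Db(A),\CC\rangle ,
\]
where $A$ is a finite dimensional algebra and $\CC\subset\Dperf(X)$.
\end{theorem}

\begin{remark}
Corollary \ref{C:main} also contains the dg version \cite[Corollary 5.7]{KP}, for sequences of type $(m,k)$ with $k\leq d-1$. We do not treat the abstract statement \cite[Corollary 3.11]{KP} about adherent sequences on other crepant resolutions.
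\end{remark}

\subsection{Description of the algebras}
Put $\sE=\bigoplus_{i=1}^m\sE_i$ and $E=\End(\sE)$. The proof also yields \cite[Theorem 1.10]{KP}.

\begin{theorem}[Propositions \ref{P:End} and \ref{P:bimodule}]\label{T:algebra}
In Theorem \ref{T:main}, there is a surjective algebra homomorphism $\varphi\colon A\to E$ whose kernel $I$ has square zero. As an $E$-bimodule, $I\cong\bS_E^{-1}(E)[d-2]$, where $\bS_E$ is the Serre functor of $\Db(E)$.
\end{theorem}

\begin{theorem}[Propositions \ref{P:lowdim} and \ref{P:split}]\label{T:split}
The homomorphism $\varphi$ splits if $d\leq3$, and also in the situation of Theorem \ref{T:cone}. In these cases $A$ is the truncated tensor algebra $T_E(I)/(I\otimes_EI)$.
\end{theorem}

This strengthens \cite[Theorem 1.12]{KP}. For projective cones it is assumed there that the sequence in $\OO_Z^\perp$ consists of sheaves, and that appending $\OO_Z$ gives a geometric sequence of type $(m+1,d)$.

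\subsection{Relation to earlier arguments}
Our object $\sG$ is the counterpart of the one in \cite[Proposition 3.5]{KP}, and the maps describing its endomorphism algebra are taken from \cite[Proposition 3.8]{KP}. Pushing a decomposition down from a resolution is the method of \cite{KKS}. The adjoint pair in Subsection \ref{S:describe} is used by Kawamata \cite[Theorem 5.1]{Ka1}, who gets boundedness of the tensor functor from a flatness hypothesis. We get it by iterating a triangle, an idea modelled on the $\PP^\infty$-objects of \cite{KS}.

The simplification comes from three places. Lemma \ref{L:G} constructs $\sG$ directly and replaces the theory of adherence. Lemmas \ref{L:descent} and \ref{L:generate} replace Efimov's theorem. Proposition \ref{P:equiv} replaces the auxiliary algebra and its localization. Our external inputs are Kodaira and Serre vanishing, Serre duality, basic facts on rational singularities, the formalism of exceptional sequences and tilting \cite{Bo,BK,Ke}, and Orlov's projective bundle formula.

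\subsection*{Notation}
All functors are derived. We write $\Hom^\bullet(U,V)$ for the graded space with components $\Hom(U,V[i])$, and $\sH^i$ for cohomology sheaves. In a semiorthogonal decomposition $\langle\MM,\CC\rangle$ we have $\Hom^\bullet(\CC,\MM)=0$. The decomposition is \emph{admissible} if the inclusion of each component has both adjoints. Modules are right modules; for left modules, pass to opposite algebras. For a dg algebra $A^\bullet$, the subcategory $\Dfg(A^\bullet)\subset\DD(A^\bullet)$ consists of the dg modules whose total cohomology has finite dimension.

\section{Descent along the crepant resolution}

\begin{setup}\label{S:geom}
Let $Z$ be a smooth Fano variety of dimension $d-1\geq1$ satisfying Definition \ref{D:strong}\,\eqref{D:strong1}, and let $R=\bigoplus_{n\geq0}\bH^0(Z,\omega_Z^{-n})$. Let $X$ be a projective variety with a single singular point $s$, such that $\widehat\OO_{X,s}$ is isomorphic to the completion of $R$ at the vertex. Let $\pi\colon Y\to X$ be the blow-up of $s$, with exceptional divisor $\iota\colon D\hookrightarrow Y$.
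\end{setup}

It is well known that $Y$ is smooth, $X$ is Gorenstein, and
\begin{equation}\label{E:basic}
D\cong Z,\qquad \OO_D(D)\cong\omega_D,\qquad \pi_*\OO_Y\cong\OO_X,\qquad \omega_Y\cong\pi^*\omega_X .
\end{equation}
We recall why. The ring $R$ is generated in degree one, so the blow-up of its vertex is the total space of $\omega_Z$. The structure sheaf of this space has cohomology $\bigoplus_{n\geq0}\bH^\bullet(Z,\omega_Z^{-n})=R$ by Kodaira vanishing, and its canonical bundle is trivial. Hence $R$ has rational singularities and is Gorenstein, cf.\ \cite[Theorem 5.10]{KM}. Faithfully flat base change to the completion gives all the claims except the last. Finally, $\omega_Y\cong\pi^*\omega_X(aD)$ for some $a$, and adjunction on $D$ forces $a=0$.

Kodaira vanishing also shows that $\OO_D$ is exceptional. So ${}^\perp(\OO_D^\perp)=\langle\OO_D\rangle$ consists of the objects $V\otimes\OO_D$, with $V$ a finite dimensional graded vector space. The next lemma is an analogue of \cite[Lemma 2.5]{KKS}, which concerns surfaces.

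\begin{lemma}\label{L:descent}
Let $G\in\Db(Y)$ satisfy $\iota^*G\in\langle\OO_D\rangle$. Then $\pi_*G$ is perfect and the counit $\pi^*\pi_*G\to G$ is invertible. In particular, for every $U\in\Db(Y)$,
\begin{equation}\label{E:ff}
\pi_*\colon\Hom^\bullet(G,U)\xrightarrow{\ \cong\ }\Hom^\bullet(\pi_*G,\pi_*U).
\end{equation}
\end{lemma}

\begin{proof}
Formula \eqref{E:ff} follows from the other claims by adjunction. These are local on $X$ and clear away from $s$, so we replace $X$ by $\Spec\OO_{X,s}$. Then every non-empty closed subset of $Y$ meets $D$, and $\OO_Y(-D)$ is ample. As $\pi_*\OO_Y\cong\OO_X$, it suffices to show that $G$ lies in the triangulated subcategory generated by $\OO_Y$. Write $\iota^*G\cong V\otimes\OO_D$ and use induction on $\dim V$.

If $G\neq0$, shift it so that its top cohomology sheaf is in degree $0$. Then $V^{>0}=0$, and $V^0\neq0$ by Nakayama's lemma. In particular, $V=0$ implies $G=0$. For $n\geq0$ consider the triangle
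\[
G(-(n+1)D)\to G(-nD)\to\iota_*(V\otimes\omega_D^{-n}).
\]
By Kodaira vanishing, $\bH^1$ of the third term is zero. So $\bH^1(Y,G(-(n+1)D))$ surjects onto $\bH^1(Y,G(-nD))$. These groups are zero for $n\gg0$ by Serre vanishing, because $\sH^{>0}(G)=0$. Therefore $\bH^1(Y,G(-D))=0$, and a non-zero $v\in V^0=\bH^0(D,\iota^*G)$ lifts to a morphism $\OO_Y\to G$. Its cone restricts to $(V/\kk v)\otimes\OO_D$, so the induction hypothesis applies to it.
\end{proof}

\begin{lemma}\label{L:generate}
The objects $\pi_*U$, for $U\in\Db(Y)$, generate $\Db(X)$ as a triangulated category.
\end{lemma}

\begin{proof}
For a coherent sheaf $N$ on $X$, the natural map $N\to\pi_*\sH^0(\pi^*N)$ is invertible away from $s$. So its cone is an iterated extension of shifts of $\OO_s$. But $\OO_s=\pi_*\OO_y$ for any closed point $y\in D$.
\end{proof}

\section{Lifting implies categorical absorption}

We work under the following weak form of Assumption \ref{A:lift}.

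\begin{setup}\label{S:lift}
In Setup \ref{S:geom}, let $(\sE_1,\dots,\sE_m)$ be an exceptional sequence in $\Db(Y)$ with direct sum $\sE$. Let $\EE$ be the category it generates, $\bS$ the Serre functor of $\EE$, and
\[
\tau:=\bS^{-1}[d-2]\colon\EE\to\EE,\qquad E:=\End(\sE).
\]
We assume that $\iota^!$ induces an equivalence $\EE\to\OO_D^\perp$, and that
\begin{equation}\label{E:vanish}
\Hom(\sE,\sE[i])=0\ \text{ for } i\neq0,\qquad \Hom(\sE,\tau\sE[i])=0\ \text{ for } i>0 .
\end{equation}
\end{setup}

If the sequence is geometric of type $(m,k)$, then $\tau\sE_i=\sE_{i+m}[d-1-k]$, so $\Hom^\bullet(\sE,\tau\sE)$ is concentrated in degree $k+1-d$. Thus \eqref{E:vanish} holds whenever $k\leq d-1$.

Put $\sM:=\pi_*\sE$ and $\MM:=\thick(\sM)\subset\Db(X)$. The proof has three steps.
\begin{itemize}
\item We show that $\MM$ has a complement consisting of perfect complexes.
\item We construct a perfect complex $\sP$ as an extension of $\sM$ by $\pi_*\tau\sE$.
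\item We show that $\RHom(\sP,-)$ identifies $\MM$ with $\Dfg(\RHom(\sP,\sP))$.
\end{itemize}

\subsection{The complement of \texorpdfstring{$\MM$}{M}}
For $U\in\Db(Y)$, put $\rho U:=\iota^*(U(D))\cong\iota^!U[1]$. By assumption $\rho\colon\EE\to\OO_D^\perp$ is an equivalence; equivalently, so is $\iota^*\colon\EE(D)\to\OO_D^\perp$. An equation $\sigma$ of $D$ gives triangles
\begin{equation}\label{E:divisor}
U\xrightarrow{\ \sigma\ }U(D)\to\iota_*\rho U ,
\end{equation}
and hence, for $U,V\in\Db(Y)$, long exact sequences
\begin{equation}\label{E:les}
\cdots\to\Hom(U,V(-D)[i])\to\Hom(U,V[i])\xrightarrow{\ \iota^*\ }\Hom(\iota^*U,\iota^*V[i])\to\cdots .
\end{equation}
For $U,V\in\EE(D)$ the maps $\iota^*$ are bijective, so
\begin{equation}\label{E:orth}
\Hom^\bullet(\EE(D),\EE)=0 .
\end{equation}
For $U\in\EE$ we have $\pi_*\iota_*\rho U=\bH^\bullet(D,\rho U)\otimes\OO_s=0$, so
\begin{equation}\label{E:twist}
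\pi_*\sigma\colon\pi_*U\xrightarrow{\ \cong\ }\pi_*(U(D))\qquad\text{for } U\in\EE .
\end{equation}
By \eqref{E:orth}, the $\sE_i$ followed by the $\sE_i(D)$ form an exceptional sequence. Let $\BB$ be its left orthogonal. Using Serre duality on $Y$ for the second equality, we get
\begin{equation}\label{E:sodY}
\Db(Y)=\langle\EE,\EE(D),\BB\rangle=\langle\BB,\ \EE\otimes\omega_Y^{-1},\ \EE(D)\otimes\omega_Y^{-1}\rangle .
\end{equation}

\begin{proposition}\label{P:sod}
The functor $\pi_*$ is fully faithful on $\BB$, and $\CC:=\pi_*\BB$ lies in $\Dperf(X)$. There are semiorthogonal decompositions
\[
\Db(X)=\langle\MM,\CC\rangle=\langle\CC,\MM\otimes\omega_X^{-1}\rangle .
\]
\end{proposition}

\begin{proof}
Let $B\in\BB$. By \eqref{E:divisor}, $\Hom^\bullet(\iota^*B,\rho U)=0$ for all $U\in\EE$, so $\iota^*B\in\langle\OO_D\rangle$. Lemma \ref{L:descent} now gives the first two claims, and also $\Hom^\bullet(\CC,\MM)=0$. Serre duality on the Gorenstein variety $X$ turns this into $\Hom^\bullet(\MM\otimes\omega_X^{-1},\CC)=0$.

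By \eqref{E:twist}, $\pi_*$ maps both $\EE$ and $\EE(D)$ into $\MM$. Since $\omega_Y\cong\pi^*\omega_X$, it maps their twists by $\omega_Y^{-1}$ into $\MM\otimes\omega_X^{-1}$. So both pairs generate $\Db(X)$, by \eqref{E:sodY} and Lemma \ref{L:generate}.
\end{proof}

\subsection{A perfect complex in \texorpdfstring{$\MM$}{M}}
Let $U\in\EE$ and $N\in\OO_D^\perp$. We have $\iota^*U\otimes\omega_D\cong\rho U$ by \eqref{E:basic}. Serre duality on $D$, followed by Serre duality in $\OO_D^\perp\cong\EE$, gives isomorphisms
\begin{equation}\label{E:unit}
\Hom(\iota^*U,N)\cong\Hom(N,\rho U[d-1])^*\cong\Hom(\rho\tau U[1],N),
\end{equation}
natural in $U$ and $N$. By Yoneda's lemma, the map from right to left is composition with a morphism
\[
c_U\colon\iota^*U\to\rho\tau U[1],
\]
which is natural in $U$. Its cone is left orthogonal to $\OO_D^\perp$, hence lies in $\langle\OO_D\rangle$. In other words, $c_U$ exhibits $\rho\tau U[1]$ as the left mutation of $\iota^*U$ through $\OO_D$, cf.\ \cite{BK}. Put
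\[
\sF:=(\tau\sE)(D),\qquad c:=c_\sE\colon\iota^*\sE\to\iota^*\sF[1].
\]

\begin{lemma}\label{L:G}
There is a unique morphism $\nu\colon\sE\to\sF[1]$ with $\iota^*\nu=c$. In the triangle
\begin{equation}\label{E:G}
\sF\xrightarrow{\ \alpha\ }\sG\xrightarrow{\ \beta\ }\sE\xrightarrow{\ \nu\ }\sF[1]
\end{equation}
we have $\iota^*\sG\in\langle\OO_D\rangle$.
\end{lemma}

\begin{proof}
Take $U=\sE$ and $V=\sF$ in \eqref{E:les}. As $\sF(-D)=\tau\sE$, the map $\iota^*$ is bijective for $i=1$, by \eqref{E:vanish}. Moreover, $\iota^*\sG[1]$ is the cone of $c$.
\end{proof}

By Lemma \ref{L:descent}, the complex $\sP:=\pi_*\sG$ is perfect, and we may identify $\Hom^\bullet(\sP,\sP)$ with $\Hom^\bullet(\sG,\sG)$. By \eqref{E:twist}, the pushforward of \eqref{E:G} is a triangle
\begin{equation}\label{E:key}
\pi_*\tau\sE\to\sP\to\sM\to\pi_*\tau\sE[1].
\end{equation}
Put $A:=\End(\sP)=\End(\sG)$.

\begin{proposition}\label{P:End}
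There is an exact sequence of graded vector spaces
\begin{equation}\label{E:ses}
0\to\Hom^\bullet(\sE,\tau\sE)\xrightarrow{\ x\mapsto\alpha\sigma x\beta\ }\Hom^\bullet(\sG,\sG)\xrightarrow{\ \varphi\ }E\to0,
\end{equation}
where $\varphi$ is determined by $\varphi(a)\beta=\beta a$. In degree zero, $\varphi\colon A\to E$ is an algebra homomorphism whose kernel $I$ has square zero. Moreover, $\Hom^\bullet(\sP,\sM)$ is concentrated in degree zero, where it is the $A$-module $A/I=E$.
\end{proposition}

\begin{proof}
Since $\sF\in\EE(D)$, \eqref{E:orth} shows that composition with $\beta$ is a bijection
\[
\Hom^\bullet(\sE,U)\to\Hom^\bullet(\sG,U)\qquad\text{for }U\in\EE .
\]
By \eqref{E:ff} and \eqref{E:twist}, composition with $\sigma$ is a bijection $\Hom^\bullet(\sG,\tau\sE)\to\Hom^\bullet(\sG,\sF)$. Now apply $\Hom^\bullet(\sG,-)$ to \eqref{E:G}. The connecting maps vanish by \eqref{E:vanish}, which gives \eqref{E:ses}. The rule $\varphi(a)\beta=\beta a$ shows that $\varphi$ is an algebra homomorphism, and $\beta\alpha=0$ gives $I^2=0$. Finally, $\Hom^\bullet(\sP,\sM)\cong\Hom^\bullet(\sG,\sE)=E\beta$, on which $A$ acts through $\varphi$.
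\end{proof}

\begin{example}
Let $Z=\PP^1$, and let $\sE$ be an exceptional line bundle of degree $1$ on $D$. Then $\tau=\id$, and \eqref{E:G} is an extension of $\sE$ by $\sE(D)$ which restricts to the Euler sequence on $D$. We obtain $A\cong\kk[x]/(x^2)$.
\end{example}

\subsection{Describing \texorpdfstring{$\MM$}{M}}\label{S:describe}
Let $A^\bullet$ be the dg algebra $\RHom(\sP,\sP)$. It has no positive cohomology by \eqref{E:ses}, so after truncating we may assume that it is zero in positive degrees. Then truncations of dg modules are dg modules, so $\Dfg(A^\bullet)$ is generated by the finite dimensional modules over $\bH^0(A^\bullet)=A$. Also, a dg module without positive cohomology has a semifree resolution with generators in degrees $\leq0$.

The perfect complex $\sP$ is compact in $\DD(\Qcoh X)$. By derived Morita theory \cite[Section 4]{Ke}, the functor
\[
\Phi=\RHom(\sP,-)\colon\DD(\Qcoh X)\to\DD(A^\bullet)
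\]
therefore has a fully faithful left adjoint $\Psi=-\otimes_{A^\bullet}\sP$. The point is to show that $\Psi$ takes $\Dfg(A^\bullet)$ to bounded complexes.

\begin{proposition}\label{P:equiv}
The functor $\Psi$ restricts to an equivalence $\Dfg(A^\bullet)\to\MM$.
\end{proposition}

\begin{proof}
Let $\bK$ be the cone of the counit $\Psi\Phi\to\id$. We form it on the level of complexes, so that it is an exact functor. We claim that $\bK(\sM)=0$. Since $\sP=\Psi(A^\bullet)$, we have $\bK(\sP)=0$, and \eqref{E:key} gives
\begin{equation}\label{E:shift}
\bK(\sM)\cong\bK(\pi_*\tau\sE)[1].
\end{equation}
By Proposition \ref{P:End}, $\Phi\sM$ is the module $E$ in degree zero. A semifree resolution shows that $\Psi\Phi\sM$ is bounded above. So $\bK(\sM)\in\DD^{\leq n}(\Qcoh X)$ for some $n$.

The tilting object $\sE$ identifies $\EE$ with the homotopy category of bounded complexes of finitely generated projective $E$-modules \cite{Bo,Ke}. The complex corresponding to $\tau\sE$ has no positive cohomology by \eqref{E:vanish}, so it can be chosen in degrees $\leq0$. Thus $\tau\sE$ is an iterated extension of objects $\sE_i[j]$ with $1\leq i\leq m$ and $j\geq0$. Each $\bK(\pi_*\sE_i)$ is a summand of $\bK(\sM)$, so $\bK(\pi_*\tau\sE)\in\DD^{\leq n}(\Qcoh X)$. Now \eqref{E:shift} yields $\bK(\sM)\in\DD^{\leq n-1}(\Qcoh X)$. Repeating this proves the claim. Hence $\Psi(E)\cong\sM$.

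Since $\Psi$ is fully faithful and $\DD(A^\bullet)$ is idempotent complete, $\Psi$ identifies $\thick(E)$ with $\MM$. It remains to see that $\thick(E)=\Dfg(A^\bullet)$. As $I^2=0$, every finite dimensional $A$-module is an extension of two $E$-modules. These lie in $\thick(E)$, because the endomorphism algebra $E$ of an exceptional sequence has finite global dimension.
\end{proof}

\begin{corollary}\label{C:main}
In Setup \ref{S:lift}, there is an admissible semiorthogonal decomposition
\[
\Db(X)=\langle\Dfg(A^\bullet),\CC\rangle,\qquad\CC\subset\Dperf(X),
\]
and $\bH^\bullet(A^\bullet)\cong E\oplus\Hom^\bullet(\sE,\tau\sE)$ as graded vector spaces. If the sequence is geometric of type $(m,k)$ with $k\leq d-1$, the second summand is $\Hom(\sE,\bS^{-1}\sE[k-1])$, placed in degree $k+1-d$. For $k=d-1$ we have $\Dfg(A^\bullet)\cong\Db(A)$, with $A$ finite dimensional.
\end{corollary}

\begin{proof}
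Propositions \ref{P:sod}, \ref{P:End} and \ref{P:equiv} give the decomposition and the cohomology of $A^\bullet$. For $k=d-1$ this cohomology lies in degree zero, so $A^\bullet\to A$ is a quasi-isomorphism.

The two decompositions in Proposition \ref{P:sod} show that the inclusion of $\CC$ has both adjoints, and that the inclusion of $\MM$ has a left adjoint. Since $\sP$ is perfect and $X$ is projective, $\Phi$ maps $\Db(X)$ to $\Dfg(A^\bullet)$. So $\Psi\Phi$ is right adjoint to the inclusion of $\MM$.
\end{proof}

This completes the proof of Theorem \ref{T:main}.

\section{Description of the algebras}

We keep Setup \ref{S:lift}. Since $I^2=0$, the ideal $I$ is an $E$-bimodule. So is $\Hom(\sE,\tau\sE)$, by the rule $e\cdot x\cdot e'=\tau(e)xe'$. The tilting equivalence $\EE\cong\Db(E)$ identifies the latter bimodule with $\bH^0(\bS_E^{-1}(E)[d-2])$. For type $(m,d-1)$ there is no other cohomology, so the next statement completes the proof of Theorem \ref{T:algebra}.

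\begin{proposition}\label{P:bimodule}
The bijection $\Hom(\sE,\tau\sE)\to I$, $x\mapsto\alpha\sigma x\beta$, is a map of $E$-bimodules.
\end{proposition}

\begin{proof}
Let $a\in A$ and $e=\varphi(a)$. Then $(\alpha\sigma x\beta)a=\alpha\sigma(xe)\beta$, which settles the right action. For the left action, complete $(a,e)$ to an endomorphism $(f,a,e)$ of the triangle \eqref{E:G}. Restricting $f[1]\nu=\nu e$ to $D$ and using the naturality of $c$, we get
\[
(\iota^*f)[1]\circ c=c\circ\iota^*e=\rho\tau(e)[1]\circ c .
\]
Hence $\iota^*f=\rho\tau(e)$ by \eqref{E:unit}. As $\iota^*$ is faithful on $\EE(D)$, the morphism $f$ is the twist of $\tau(e)$ by $\OO_Y(D)$. Therefore $a(\alpha\sigma x\beta)=\alpha f\sigma x\beta=\alpha\sigma(\tau(e)x)\beta$.
\end{proof}

If $\varphi$ has a section which is an algebra homomorphism, then $A=E\oplus I$ with $I^2=0$. That is, $A\cong T_E(I)/(I\otimes_EI)$.

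\begin{proposition}\label{P:lowdim}
If $d\leq3$, then $\varphi\colon A\to E$ splits.
\end{proposition}

\begin{proof}
The global dimension of $E$ is finite, so it is the largest $j$ for which the space $\Ext_E^j(E^*,E)\cong\Hom(\sE,\tau\sE[j-d+2])$ is non-zero. By \eqref{E:vanish}, it is at most $d-2\leq1$. Hence the basic algebra $E$ is the path algebra of a quiver. To get a section, lift the vertices to a complete set of orthogonal idempotents of $A$, and then lift the arrows compatibly.
\end{proof}

\section{The derived category of projective cones}

Let $X$ be the anticanonical projective cone over a strong Fano variety $Z$. Let $(\sL_1,\dots,\sL_m)$ be any full geometric exceptional sequence of type $(m,d-1)$ in $\OO_Z^\perp$. Projection from the vertex makes $Y$ a $\PP^1$-bundle $q\colon Y\to Z$. It has two disjoint sections: the divisor $D$, which we identify with $Z$, and the preimage $H$ of a hyperplane section missing the vertex. We have
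\[
\OO_Y(H)\cong\pi^*\OO_X(1),\qquad q^*\omega_Z\cong\OO_Y(D-H),\qquad\omega_Y\cong q^*\omega_Z(-D-H)\cong\OO_Y(-2H).
\]
As in \cite[Proposition 5.9]{KP}, we take $\sE_i:=q^*\sL_i(-D)$ and use the projective bundle formula.

\begin{proposition}\label{P:cone}
The sequence $(\sE_1,\dots,\sE_m)$ satisfies Assumption \ref{A:lift}, and $\CC=\langle\OO_X,\OO_X(1)\rangle$. In particular, Theorem \ref{T:cone} holds.
\end{proposition}

\begin{proof}
By \cite{Or}, the functor $q^*$ is fully faithful and $\Db(Y)=\langle q^*\Db(Z)(-D),q^*\Db(Z)\rangle$. As $\rho(q^*N(-D))\cong N$ naturally in $N$, Assumption \ref{A:lift} holds. Insert $\Db(Z)=\langle\omega_Z,\OO_Z^\perp\rangle$ in the first component and $\Db(Z)=\langle\OO_Z^\perp,\OO_Z\rangle$ in the second. This gives
\[
\Db(Y)=\langle\OO_Y(-H),\EE,\EE(D),\OO_Y\rangle=\langle\EE,\EE(D),\OO_Y,\OO_Y(H)\rangle,
\]
where the last step is Serre duality. Thus $\BB=\langle\OO_Y,\OO_Y(H)\rangle$, and Corollary \ref{C:main} applies.
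\end{proof}

The splitting comes from the fact that, on a projective cone, $\sG$ depends functorially on $\sE$.

\begin{proposition}\label{P:split}
For the sequence of Proposition \ref{P:cone}, the homomorphism $\varphi\colon A\to E$ splits.
\end{proposition}

\begin{proof}
Let $\bL\colon\Db(Y)\to\OO_Y^\perp$ be the left mutation through $\OO_Y$, that is, the left adjoint of the inclusion. Both $\sE$ and $\sF$ lie in $\OO_Y^\perp$. An equation $w$ of $H$ gives a triangle $Q\to\OO_Y\to\OO_Y(H)$ with $Q=\OO_H(H)[-1]$, and hence a triangle
\begin{equation}\label{E:H}
\sE\otimes Q\xrightarrow{\ \delta\ }\sE\xrightarrow{\ w\ }\sE(H).
\end{equation}
Here $\delta\circ(e\otimes\id_Q)=e\circ\delta$ for all $e\in E$.

The objects $\sF$ and $\sE(H)$ are pulled back from $Z$, and $\iota^*w$ is invertible. So we can identify $\sF=q^*\iota^*\sF$ and $\sE(H)=q^*\iota^*\sE$, in such a way that $\iota^*w=\id$. Then $q^*c\circ w\colon\sE\to\sF[1]$ restricts to $c$, so it equals $\nu$ by Lemma \ref{L:G}. The cone of $q^*c$ lies in $\langle\OO_Y\rangle$, so $q^*c$ identifies $\bL(\sE(H))$ with $\sF[1]$, and $\bL(w)$ with $\nu$.

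Applying $\bL$ to \eqref{E:H}, we see that we may take $\sG=\bL(\sE\otimes Q)$ and $\beta=\bL(\delta)$. Then $\psi(e):=\bL(e\otimes\id_Q)$ defines an algebra homomorphism $\psi\colon E\to A$ with $\beta\psi(e)=e\beta$. This means that $\varphi\psi=\id_E$.
\end{proof}

\end{document}
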